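\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbC{\mathbb C}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Corr{\operatorname{Corr}}
\newcommand\osc{\operatorname{osc}}
\newcommand\cE{\mathcal E}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\gl{\lambda}
\newcommand\ga{\alpha}
\newcommand\go{\omega}
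\newcommand\eps{\varepsilon}
\newcommand\hphi{\widehat\phi}
\newcommand\dd{\,\mathrm d}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\tmix{t_{\mathrm{mix}}}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\norm[1]{\|#1\|}

\title[Positive autocorrelation dominates]
{Positive autocorrelation dominates at every lag for stationary random walk Metropolis--Hastings in $\bbR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random walk Metropolis--Hastings (RWMH) chain can have eigenvalues arbitrarily close to $-1$. For this reason its rate of convergence is usually bounded only for special proposals, or after the chain has been made lazy. We show that the negative spectrum can be disregarded. Let $\gl_+$ and $\gl_-$ be the supremum and the infimum of the unit-lag autocorrelations of all square-integrable functions of a stationary RWMH chain in $\bbR^d$. We prove the sharp inequality
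\[
\gl_+\geq|\gl_-|
\]
for every target and every symmetric proposal, and also for every proposal, symmetric or not, if $d\geq2$ and the target or the proposal has a density. Thus the largest positive autocorrelation dominates every negative one at every lag, and the absolute spectral gap equals the spectral gap. In the remaining cases we prove $1+\gl_-\geq\frac12(1-\gl_+)$, so the lazy chain never has the larger absolute spectral gap. We also obtain the sharp bound $\gl_+\geq1-1/d$ whenever the target is not carried by a hyperplane.

The method is to add a plane wave to the absolute value of a negatively correlated function, which produces a function that is at least as strongly positively correlated.

We give applications to the optimality of the Metropolis--Hastings acceptance rule, to total variation mixing, and to subgeometric convergence. For nearest-neighbor chains on finite subsets of $\bbZ^d$ we compare all the eigenvalues.
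\end{abstract}

\maketitle

\subsection*{Outline of paper.}
Section~\ref{S:setup} describes the chain and two quadratic forms attached to it. The main results, Theorem~\ref{T:main} and its constructive companion Theorem~\ref{T:match}, are stated in Section~\ref{S:main} and proved there in the presence of a density. Section~\ref{S:rev} completes the proof of Theorem~\ref{T:main} by treating symmetric, and more generally reversible, proposals. Section~\ref{S:general} gives two bounds valid for all targets and proposals. Section~\ref{S:lazy} draws the consequences for convergence to stationarity, and Section~\ref{S:I} gives a finer result on the integer grid. The inequality behind all our comparisons is proved in Appendix~\ref{A:wave}, and two lemmas used to choose the frequency of the plane wave are proved in Appendix~\ref{A:freq}. The appendices depend only on Section~\ref{S:setup}.

\subsection*{Acknowledgment and closely related work.}
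Our starting point is the paper of Fill and Janson~\cite{FJ}. They prove that \emph{linear} functions of an RWMH chain have positive autocorrelation at unit lag, and they observe that autocorrelations at even lags are nonnegative. We consider all functions and all lags. Negative autocorrelation then does occur, and the question becomes whether it can be the more persistent kind.

The negative spectrum has been handled in three ways. One can assume that the proposal is a positive operator, a property that the Metropolis chain inherits~\cite{Baxendale,RU}; this is used, for example, in \cite{AV,ALPW24}. (For a symmetric proposal, the same argument bounds $\gl_-$ below by the infimum of the characteristic function of the step. That bound is vacuous for nearest-neighbor steps and does not involve $\gl_+$.) One can use closed paths of odd length~\cite{DS}; Greenhill~\cite{Greenhill} advocates this method and points out its difficulty for nearly bipartite chains with few loops. Or one can make the chain lazy; see \cite{KR} for a recent instance. For birth-and-death RWMH chains, $\gl_+\geq|\gl_-|$ follows from stochastic monotonicity. For nonbipartite Cayley graphs of finite groups, Biswas~\cite{Biswas} bounds the smallest eigenvalue in terms of the expansion and the degree. We know of no earlier comparison of $\gl_-$ with $\gl_+$ for general RWMH.

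We owe the idea of adding a plane wave to a trial function to Filonov~\cite{Filonov}. He used it to give a short proof of Friedlander's inequality~\cite{Friedlander} between Neumann and Dirichlet eigenvalues of the Laplacian, whose first case goes back to P\'olya~\cite{Polya}. Our Corollary~\ref{C:real} is an analogue of Filonov's computation for accept--reject kernels. Smaller debts are recorded where they arise.

\section{The Metropolis--Hastings set-up and two quadratic forms}\label{S:setup}

\subsection*{Outline of Section~\ref{S:setup}.}
We define the chain in Section~\ref{SS:setting} and its spectral parameters in Section~\ref{SS:spectrum}. In Section~\ref{SS:forms} we bound $\gl_-$ by a variational problem over nonnegative functions.

\subsection{The setting}\label{SS:setting}

Let the \emph{target} $\pi$ and the \emph{step-distribution} $\phi$ be Borel probability measures on $\bbR^d$, with $\pi$ not a point mass. Throughout, $X\sim\pi$ and $Z\sim\phi$ are independent, $Y:=X+Z$, and $Qf(x):=\E f(x+Z)$ is the proposal kernel. An \emph{acceptance rule} is a Borel function $\ga:\bbR^d\times\bbR^d\to[0,1]$ for which the measure
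\begin{equation}\label{M}
M(\mathrm dx,\mathrm dy):=\ga(x,y)\,\pi(\mathrm dx)\,Q(x,\mathrm dy)
\end{equation}
is invariant under the exchange of $x$ and $y$. From the state $x$, the chain proposes $y$ according to $Q(x,\cdot)$ and moves there with probability $\ga(x,y)$; otherwise it stays at $x$. Its kernel $P$ is reversible with respect to $\pi$.

When $\pi$ and $\phi$ have densities, denoted by the same letters, the Metropolis--Hastings rule is
\[
\ga(x,y)=\min\Bigl\{1,\frac{\pi(y)\phi(x-y)}{\pi(x)\phi(y-x)}\Bigr\};
\]
see \cite{Tierney} for general measures. {\bf We use the name RWMH for every acceptance rule, and we assume no densities, moments, or irreducibility unless we say so.} In particular, chains on $\bbZ^d$ and random-scan coordinatewise updates are included. {\bf The chain $(X_t)_{t\geq0}$ is stationary unless another initial distribution is named.}

We call $\phi$ \emph{symmetric} if $-Z\sim\phi$, and \emph{reversible} if
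\begin{equation}\label{rev}
\phi(\mathrm dz)=e^{\kappa\cdot z}\,\phi_0(\mathrm dz)
\end{equation}
for some $\kappa\in\bbR^d$ and some symmetric measure $\phi_0$. Reversible step-distributions include all symmetric ones, all nondegenerate normal distributions, and all distributions that give positive mass to exactly the $2d$ neighbors of the origin in $\bbZ^d$.

We write $e_\go(x):=e^{i\go\cdot x}$ and $\hphi(\go):=\E e_\go(Z)$. The property of the random walk that matters most here is
\begin{equation}\label{wave}
Qe_\go=\hphi(\go)\,e_\go,\qquad |e_\go|\equiv1.
\end{equation}

\subsection{Autocorrelations and the spectrum}\label{SS:spectrum}

Functions are complex-valued unless called real. Let $\pi(f):=\int f\dd\pi$ and $\ip{f,g}:=\pi(f\bar g)$, let $\norm{\cdot}$ be the norm of $L^2:=L^2(\pi)$, and let $\Var f:=\norm f^2-|\pi(f)|^2$. With $f$ ranging over the real functions in $L^2$ with $\Var f>0$, define
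\[
\gl_+:=\sup_f\Corr(f(X_0),f(X_1)),\qquad \gl_-:=\inf_f\Corr(f(X_0),f(X_1)).
\]
These are the largest and smallest points of the spectrum of $P$ on $L^2_0:=\{f\in L^2:\pi(f)=0\}$. The norm of $P$ on $L^2_0$ is $\gl_*:=\max\{\gl_+,-\gl_-\}$. The \emph{spectral gap} $\gamma:=1-\gl_+$ is the quantity controlled by Poincar\'e inequalities, conductance, and comparison of chains. The rate of convergence, however, is governed by the \emph{absolute spectral gap} $1-\gl_*$.

\begin{example}\label{E:path}
(a) Let $\pi$ be uniform on $\{0,\dots,n-1\}$ and let $Z=\pm1$ with equal probabilities. The Metropolis chain has the eigenvalues $\cos(k\pi/n)$, $0\leq k\leq n-1$ (here $\pi$ is the number). Thus $\gl_-=-\gl_+$, and $\gl_-\to-1$ as $n\to\infty$.

(b) Let $\pi$ be uniform on $\{0,1\}^d$, and propose to flip a uniformly chosen coordinate. The Metropolis chain has $\gl_-=-1$ and $\gl_+=1-2/d$. This proposal is a random walk on $(\bbZ/2\bbZ)^d$, but not on $\bbR^d$. So no comparison of the kind we seek holds for Metropolis--Hastings chains in general.
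\end{example}

\begin{remark}\label{R:atom}
If $\eta:=\phi(\{0\})\in(0,1)$, then $P=\eta I+(1-\eta)P'$, where $P'$ is the RWMH kernel whose step is $Z$ conditioned to be nonzero. This conditioning preserves the form \eqref{rev}, and $\gl_\pm=\eta+(1-\eta)\gl'_\pm$. Hence each of the inequalities $\gl_+\geq|\gl_-|$ and $1+\gl_-\geq\gamma/2$ passes from $P'$ to $P$. Both are trivial if $\eta=1$. In proving them we may therefore suppose that $\phi(\{0\})=0$.
\end{remark}

\subsection{Two quadratic forms}\label{SS:forms}

For $u\in L^2$ let
\begin{align}
\cE(u)&:=\ip{(I-P)u,u}=\tfrac12\int|u(x)-u(y)|^2\dd M,\label{E}\\
\cD(u)&:=\cE(u)+2\E\bigl[(1-\ga(X,Y))\,|u(X)|^2\bigr].\label{D}
\end{align}
By taking real and imaginary parts, we have the Poincar\'e inequality
\begin{equation}\label{PI}
\gamma\Var u\leq\cE(u),\qquad u\in L^2.
\end{equation}
The form $\cE$ makes no charge for a rejected step, as in a Neumann problem. The form $\cD$ charges for it as though $u$ had to vanish at the midpoint of the step, as in a Dirichlet problem. The parallelogram law and the symmetry of $M$ give
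\begin{equation}\label{DF}
\cD(u)=2\norm u^2-\cF(u),\quad\text{where}\quad \cF(u):=\tfrac12\int|u(x)+u(y)|^2\dd M.
\end{equation}
Define
\begin{equation}\label{eps}
\eps:=\inf\{\cD(u):u\geq0,\ \norm u=1\}.
\end{equation}

\begin{proposition}\label{P:abs}
For every $g\in L^2$ we have $\cD(|g|)\leq\ip{(I+P)g,g}$. Consequently $\eps\leq1+\gl_-$.
\end{proposition}

\begin{proof}
The triangle inequality gives $\cF(|g|)\geq\cE(g)$. Now use \eqref{DF}.
\end{proof}

\section{Domination by positive autocorrelation}\label{S:main}

Here is our main result.

\begin{theorem}\label{T:main}
For RWMH, suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $d\geq2$, and $\pi$ or $\phi$ has a density;
\item[(b)] $\phi$ is symmetric or, more generally, reversible.
\end{enumerate}
Then
\begin{equation}\label{main}
\gl_+\geq|\gl_-|.
\end{equation}
In other words, the absolute spectral gap equals the spectral gap.
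\end{theorem}

Example~\ref{E:path}(a) gives equality in \eqref{main}, at values arbitrarily close to~$1$. By \eqref{main}, the spectrum of $P$ on $L^2_0$ lies in $[-\gl_+,\gl_+]$ and contains $\gl_+$, so the spectral theorem yields the following.

\begin{corollary}\label{C:lags}
Under the hypotheses of Theorem~\ref{T:main}, for every lag $t\geq1$ we have
\[
\sup_f\Corr(f(X_0),f(X_t))=\sup_{f,g}|\Corr(f(X_0),g(X_t))|=\gl_+^t,
\]
where $f$ and $g$ range over the real functions in $L^2$ with positive variance.\qed
\end{corollary}

When the target has a density, we can exhibit the positively correlated function, and it can be chosen without knowing the proposal.

\begin{theorem}\label{T:match}
Let $\pi$ have a density and let $g\in L^2$ be real and nonzero. There are $c\in\bbC$ and $\go\in\bbR^d$, depending only on $\pi$ and $g$, such that $v:=|g|+c\,e_\go$ satisfies
\[
\pi(v)=0,\qquad\norm v=\norm g,\qquad|c|\leq2\norm g,
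\]
and has the following property. For every RWMH kernel $P$ with target $\pi$ (with symmetric $\phi$, if $d=1$),
\begin{equation}\label{match}
\ip{Pv,v}\geq-\ip{Pg,g}.
\end{equation}
The inequality is strict if $\phi$ has a density.
\end{theorem}

For centered $g$, it follows that one of $\Re v$ and $\Im v$ has unit-lag autocorrelation at least $-\Corr(g(X_0),g(X_1))$.

Both theorems rest on Theorem~\ref{T:wave}. By \eqref{wave}, that theorem shows that if $u\in L^2$ and $q$ is any complex multiple of $e_\go$, then
\begin{equation}\label{key}
\cE(u+q)\leq\cD(u)+\Re\Bigl[\bigl(1-\overline{\hphi(\go)}\bigr)\,\ip{2u+q,q}\Bigr].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:match}]
Let $u:=|g|$, so that $\pi(u)>0$, and define
\begin{equation}\label{psi}
\psi(\go):=\pi(u)-2\ip{u,e_\go}\,\pi(e_\go).
\end{equation}
This function is continuous, $\psi(-\go)=\overline{\psi(\go)}$, and $\psi(0)=-\pi(u)<0$. By the Riemann--Lebesgue lemma, $\psi(\go)\to\pi(u)>0$ as $|\go|\to\infty$. If $d\geq2$, use Lemma~\ref{L:zero} to choose $\go$ with $\psi(\go)=0$. If $d=1$, use the intermediate value theorem to choose $\go$ with $\Re\psi(\go)=0$. In both cases $\go\neq0$ and $\pi(e_\go)\neq0$.

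Put $c:=-\pi(u)/\pi(e_\go)$, $q:=c\,e_\go$, and $v:=u+q$. Then $\pi(v)=0$ and
\begin{equation}\label{pq}
\ip{2u+q,q}=2\bar c\,\ip{u,e_\go}+|c|^2=\frac{\pi(u)\,\psi(\go)}{|\pi(e_\go)|^2}.
\end{equation}
The real part of the left-hand side is $\norm v^2-\norm u^2$. Hence $\norm v=\norm g$, and $|c|=\norm{v-u}\leq2\norm g$.

The last term in \eqref{key} vanishes. Indeed, if $d\geq2$ then \eqref{pq} is zero, while if $d=1$ then \eqref{pq} is purely imaginary and $\hphi$ is real. By Proposition~\ref{P:abs},
\[
\norm v^2-\ip{Pv,v}=\cE(v)\leq\cD(u)\leq\norm g^2+\ip{Pg,g},
\]
which is \eqref{match}.

Suppose that $\phi$ has a density. Since $c\neq0$ and $\go\neq0$, the conditional distribution of $q(Y)$ given $X$ has no atoms, and so $2u(X)+q(X)-q(Y)\neq0$ almost surely. Also $\P(\ga(X,Y)<1)>0$. For otherwise the symmetry of $M$ would give $X+Z\sim\pi$, and then $\hphi=1$ near the origin, which is impossible. Thus the remainder \eqref{rem} in Theorem~\ref{T:wave} is positive, and \eqref{match} is strict.
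\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Since $\gl_+\geq\gl_-$, we may suppose that $\gl_-<0$, and we must show that $\gl_+\geq-\gl_-$. If $\pi$ has a density, this follows from \eqref{match} by taking the supremum over real $g\in L^2_0$ with $\norm g=1$.

Suppose that $\phi$ has a density. By Proposition~\ref{P:abs}, $\eps<1$. Fix $s\in(\eps,1)$. The function $1-s-\hphi$ equals $-s$ at the origin and tends to $1-s$ at infinity, so Lemma~\ref{L:zero} gives $\go$ with $\hphi(\go)=1-s$. Corollary~\ref{C:real}, with $q=e_\go$, shows that $\gamma\leq s$. Letting $s\downarrow\eps$, we obtain $1-\gl_+\leq\eps\leq1+\gl_-$.
\end{proof}

Part~(b) is proved in Section~\ref{S:rev}.

\begin{remark}\label{R:aux}
The state may carry an auxiliary variable. Consider a reversible accept--reject chain on $\bbR^d\times W$, where $W$ is any measurable space. Suppose that, from every state, the proposed increment of the first component has the same distribution $\phi$, with $\phi(\{0\})=0$. The second component may be proposed in any way. All the proofs in Sections~\ref{S:main}--\ref{S:lazy} remain valid if exponential, linear, and radial functions are evaluated at the first component and hypotheses on $\pi$ are imposed on its first marginal. Our results therefore cover pseudo-marginal random walk chains, for which the passage from the spectral gap to the absolute spectral gap is discussed in \cite[Section~3]{AV}.
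\end{remark}

\section{The case of reversible step-distribution}\label{S:rev}

{\bf In this section we assume that $\phi$ has the form \eqref{rev} and that $\phi(\{0\})=0$.} The symmetry of $\phi_0$ gives
\begin{equation}\label{mass}
\int e^{-\kappa\cdot z}\,\phi_0(\mathrm dz)=\int e^{\kappa\cdot z}\,\phi_0(\mathrm dz)=1,
\qquad \rho:=\phi_0(\bbR^d)\leq1.
\end{equation}
We replace the plane wave by a damped one. For symmetric $\phi$ we may take $\kappa=0$ and $\rho=1$, and then the last two parts of the next lemma are trivial.

\begin{lemma}\label{L:rev}
{\rm(a)} For each $a\in(0,\rho]$ there is $\go$ such that $q(x):=e^{(i\go-\kappa)\cdot x}$ satisfies $Qq=aq$ and $Q|q|^2=|q|^2$.

{\rm(b)} For every $u\in L^2$ we have $\cD(u)\geq(1-\rho)\norm u^2$.

{\rm(c)} If $\gamma>1-\rho$, then the function $e^{-\kappa\cdot x}$ belongs to $L^2$.
\end{lemma}

\begin{proof}
(a) We have $Qq=\hphi_0(\go)q$, and $Q|q|^2=|q|^2$ by \eqref{mass}. The function $\hphi_0$ is real, and it takes the value $a$ by Lemma~\ref{L:range}.

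(b) We have
\[
2|u(x)u(y)|\leq e^{-\kappa\cdot(y-x)}|u(x)|^2+e^{-\kappa\cdot(x-y)}|u(y)|^2.
\]
Since $M$ is symmetric and $\ga\leq1$, it follows that
\[
\int|u(x)u(y)|\dd M\leq\norm u^2\E e^{-\kappa\cdot Z}=\rho\norm u^2.
\]
Thus $\cF(u)\leq(1+\rho)\norm u^2$, and (b) follows from \eqref{DF}.

(c) We adapt the standard argument by which a Poincar\'e inequality gives exponential moments. For $K>0$ let $h(x):=\min\{K,e^{-\kappa\cdot x}\}$. The ratio $h(x+z)/h(x)$ lies between $1$ and $e^{-\kappa\cdot z}$. Hence, by \eqref{mass},
\[
\cE(h)\leq\tfrac12\norm h^2\E(e^{-\kappa\cdot Z}-1)^2=(1-\rho)\norm h^2.
\]
By \eqref{PI}, we get $\pi(h)\geq\delta\norm h$, where $\delta:=(1-(1-\rho)/\gamma)^{1/2}>0$. Choose $R$ with $\P(e^{-\kappa\cdot X}>R)\leq\delta^2/4$. The Cauchy--Schwarz inequality gives $\pi(h)\leq R+\frac12\delta\norm h$. Therefore $\norm h\leq2R/\delta$, and we let $K\to\infty$.
\end{proof}

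\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
By Remark~\ref{R:atom}, the assumptions of this section may be made. As before we may suppose that $\gl_-<0$, so that $\eps<1$, and it suffices to prove $\gamma\leq\eps$. If this fails, choose $s$ with $\eps<s<\min\{\gamma,1\}$. Lemma~\ref{L:rev}(b) gives $\eps\geq1-\rho$. Hence $1-s\in(0,\rho)$ and $\gamma>1-\rho$. By parts (a) and~(c) of the lemma, there is a nonzero $q\in L^2$ with $Qq=(1-s)q$ and $Q|q|^2=|q|^2$. Corollary~\ref{C:real} now gives $\gamma\leq s$, a contradiction.
\end{proof}

\section{Arbitrary targets and step-distributions}\label{S:general}

\subsection*{Outline of Section~\ref{S:general}.}
Section~\ref{SS:dim} bounds $\gl_+$ below in terms of the dimension alone. Section~\ref{SS:two} shows that, with no hypotheses at all, the two gaps differ by at most a factor of two.

\subsection{Correlation at least $1-1/d$}\label{SS:dim}

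Upper bounds of order $1/d$ on the spectral gap are known for normal proposals and smooth strongly log-concave targets~\cite{ALPW24}. The obstruction is in fact universal.

\begin{theorem}\label{T:dim}
Let $k\geq1$ be the dimension of the smallest affine subspace carrying $\pi$. For RWMH we have
\begin{equation}\label{dim}
\gl_+\geq1-\frac1k.
\end{equation}
\end{theorem}

The main estimate in the proof, \eqref{jump}, is in substance the case $r=2$ of \cite[Theorem~A.1]{FJ}, applied after standardizing the target. We give a direct proof that needs no densities. The first step is in the spirit of Jarner and Tweedie~\cite{JT}.

\begin{proof}
We may suppose that $\gamma>0$. We first show that $\E|X|^2<\infty$. Let $T(r):=\P(|X|>r)$, and choose $R>0$ with $\P(|Z|>R)\leq\gamma/4$. If $T(r)\leq1/2$, then \eqref{PI} for the indicator of $\{|x|>r\}$ gives
\[
\tfrac12\gamma T(r)\leq\P(|X|>r,\ |Y|\leq r)\leq T(r)-T(r+R)+\tfrac14\gamma T(r).
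\]
Thus $T(r+R)\leq(1-\gamma/4)T(r)$, and $T$ decays exponentially.

An invertible affine map carries RWMH chains to RWMH chains. We may therefore suppose that $\E X=0$, that the first $k$ coordinates of $X$ are uncorrelated with unit variance, and that the others vanish. In particular, $\E(n\cdot X)^2\leq1$ for every unit vector $n$.

Let $\check\phi$ be the distribution of $-Z$. Choose a version $\theta:\bbR^d\to[0,1]$ of $\mathrm d\phi/\mathrm d(\phi+\check\phi)$ with $\theta(z)+\theta(-z)=1$ for all $z$. Write $z=y-x$ and $n=z/|z|$ for $y\neq x$, and let $t_-:=\max\{-t,0\}$. Under $M$, the distribution of $z$ is symmetric and dominated by $\phi$. So $\theta(z)>0$ and $\theta(-z)>0$ hold $M$-almost everywhere. Since $|z|\leq(n\cdot x)_-+(-n\cdot y)_-$, the Cauchy--Schwarz inequality gives
\[
|z|^2\leq\frac{(n\cdot x)_-^2}{\theta(z)}+\frac{(-n\cdot y)_-^2}{\theta(-z)}.
\]
Exchanging $x$ and $y$ exchanges the two terms. Hence
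\begin{align}
\frac12\int|y-x|^2\dd M
&\leq\int_{z\neq0,\ \theta(z)>0}\E\bigl[(n\cdot X)_-^2\bigr]\,\frac{\phi(\mathrm dz)}{\theta(z)}\notag\\
&\leq\int_{z\neq0}\E\bigl[(n\cdot X)_-^2\bigr]\,(\phi+\check\phi)(\mathrm dz)\notag\\
&=\int_{z\neq0}\E\bigl[(n\cdot X)^2\bigr]\,\phi(\mathrm dz)\leq1.\label{jump}
\end{align}
Summing \eqref{PI} over the first $k$ coordinate functions, we obtain $k\gamma\leq1$.
\end{proof}

\begin{remark}
The bound is attained in every dimension. Let $\pi$ be uniform on $\{0,1\}^d$ and let $Z$ be uniform on the $2d$ neighbors of the origin. The Metropolis chain then resamples one uniformly chosen coordinate, so $\gl_+=1-1/d$.
\end{remark}

\subsection{A factor of two}\label{SS:two}

Let $L:=(I+P)/2$ be the lazy version of $P$. Its spectrum is nonnegative, and its absolute spectral gap is $\gamma/2$.

\begin{theorem}\label{T:two}
For every RWMH chain,
\begin{equation}\label{two}
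1+\gl_-\geq\tfrac12(1-\gl_+).
\end{equation}
Hence $\gl_*\leq1-\gamma/2$: the absolute spectral gap of $P$ is at least that of $L$.
\end{theorem}

\begin{proof}
By Remark~\ref{R:atom} we may suppose that $\phi(\{0\})=0$. By Proposition~\ref{P:abs} it suffices to show that $\gamma\leq s$ for every $s>2\eps$. Theorem~\ref{T:dim} gives $\gamma\leq1$, so let $s<1$. Choose $u\geq0$ with $\norm u=1$ and $2\cD(u)<s$. By Lemma~\ref{L:range}, choose $\go_1$ with $\Re\hphi(\go_1)=1-s$.

Let $\beta(\go):=\ip{u,e_\go}\pi(e_\go)$, so that $\beta(0)=\pi(u)>0$. If $\Re\beta(\go_1)>\pi(u)/2$, take $\go:=\go_1$. Otherwise take $\go$ on the segment from $0$ to $\go_1$ with $\Re\beta(\go)=\pi(u)/2$. Put
\[
\tau:=\frac{\pi(u)}{\Re\beta(\go)}\in(0,2],\qquad q:=-\tau\ip{u,e_\go}\,e_\go,\qquad v:=u+q.
\]
Then $\ip{2u+q,q}=(\tau^2-2\tau)|\ip{u,e_\go}|^2$ is real, and so equals $\norm v^2-1$. Either this number is zero, or $\Re\hphi(\go)=1-s$. In both cases \eqref{key} becomes
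\begin{equation}\label{two1}
\cE(v)\leq\cD(u)+s(\norm v^2-1).
\end{equation}

The function $v$ need not be centered, but its mean is small. Indeed, $\pi(v)=-i\tau\Im\beta(\go)$, and
\[
\beta(\go)=\pi(e_\go)\,\ip{u-\pi(u),\,e_\go-\pi(e_\go)}+\pi(u)\,|\pi(e_\go)|^2.
\]
The last term is real, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{two2}
|\pi(v)|^2\leq4\,|\pi(e_\go)|^2\bigl(1-|\pi(e_\go)|^2\bigr)\Var u\leq\Var u.
\end{equation}
Using \eqref{two2}, \eqref{PI}, $\cE(u)\leq\cD(u)$, and \eqref{two1}, we find
\begin{align*}
\gamma\norm v^2&\leq\gamma\Var v+\gamma\Var u\leq\cE(v)+\cE(u)\\
&\leq2\cD(u)+s(\norm v^2-1)<s\norm v^2.
\end{align*}
Thus $v\neq0$ and $\gamma<s$.
\end{proof}

\begin{remark}
We do not know whether the factor $\frac12$ in \eqref{two} can always be removed. When densities exist, the only case left open by Theorem~\ref{T:main} is that of a nonreversible step-distribution with $d=1$. There the single frequency $\go$ is in general not enough to make the complex number \eqref{psi} vanish.
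\end{remark}

\section{Convergence without laziness}\label{S:lazy}

\subsection*{Outline of Section~\ref{S:lazy}.}
We treat convergence in $L^2$ in Section~\ref{SS:L2}, total variation from an arbitrary start in Section~\ref{SS:TV}, and chains with no spectral gap in Section~\ref{SS:sub}.

\subsection{Geometric rates}\label{SS:L2}

\begin{corollary}\label{C:L2}
Assume the hypotheses of Theorem~\ref{T:main}.

{\rm(a)} For all $f\in L^2_0$ and $t\geq0$ we have $\norm{P^tf}\leq(1-\gamma)^t\norm f$.

{\rm(b)} Let $P'$ be any $\pi$-reversible Markov kernel whose Dirichlet form satisfies $\cE'\leq\cE$. Then $\gl_*\leq\gl_*'$. In particular, for given $\pi$ and $\phi$, the Metropolis--Hastings rule has the largest absolute spectral gap among all acceptance rules.
\end{corollary}

\begin{proof}
Part (a) restates $\gl_*=\gl_+$. For (b), we have $\gl_*=\gl_+\leq\gl_+'\leq\gl_*'$. The Metropolis--Hastings rule maximizes $M$ off the diagonal \cite{Peskun,Tierney}, and so it maximizes $\cE$.
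\end{proof}

By (a), any lower bound on the spectral gap of such a chain is a convergence rate for the chain itself. Peskun's theorem~\cite{Peskun} says that the Metropolis--Hastings rule minimizes asymptotic variances. It implies nothing about the speed of convergence, and in Example~\ref{E:path}(b) that rule gives a periodic chain. Part~(b) shows that under the hypotheses of Theorem~\ref{T:main} the two criteria select the same rule.

\subsection{Total variation}\label{SS:TV}

We combine Theorem~\ref{T:two} with a maximal inequality, using the latter as Basu, Hermon, and Peres~\cite{BHP} do.

\begin{theorem}\label{T:TV}
For every RWMH chain, every initial distribution $\mu$, and all integers $m,n,k\geq0$,
\begin{equation}\label{TV}
\dtv(\mu P^{n+k},\pi)\leq\dtv(\mu L^m,\pi)+\P(B>n)+\sqrt2\,(1-\gamma/2)^k,
\end{equation}
where $B$ has the binomial distribution with parameters $m$ and $\frac12$.
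\end{theorem}

Thus whatever accuracy the lazy chain reaches in $m$ steps, the original chain reaches, up to an arbitrarily small fixed error, in $\frac12m+O(\sqrt m+1/\gamma)$ steps from the same start.

\begin{proof}
We use Starr's inequality~\cite{Starr}:
\begin{equation}\label{Starr}
\Bigl\|\sup_{j\geq0}|P^{2j}h|\Bigr\|\leq2\norm h,\qquad h\in L^2.
\end{equation}
[For the stationary chain, $P^{2j}h(X_0)$ is the conditional expectation given $X_0$ of the reverse martingale $\E(h(X_0)\mid X_j,X_{j+1},\dots)$, so \eqref{Starr} follows from Doob's inequality.]

For a Borel set $A$ let $f:=\mathbf 1_A-\pi(A)$ and $f^*:=\sup_{j\geq k}|P^jf|$. Then $0\leq f^*\leq1$ and $\norm f\leq\frac12$. Applying \eqref{Starr} to $P^kf$ and $P^{k+1}f$, we get
\[
\pi(f^*)^2\leq4\norm{P^kf}^2+4\norm{P^{k+1}f}^2\leq2\gl_*^{2k}.
\]
Now start the chain from $\mu$ and take $B$ independent of it, so that $X_B\sim\mu L^m$. Conditioning on $B$ and using the Markov property on $\{B\leq n\}$, we obtain
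\[
|\E f(X_{n+k})|\leq\P(B>n)+\E f^*(X_B)\leq\P(B>n)+\pi(f^*)+\dtv(\mu L^m,\pi).
\]
Finally, $\gl_*\leq1-\gamma/2$ by Theorem~\ref{T:two}.
\end{proof}

Fix a Borel set $S$ with $\pi(S)=1$ that the chain cannot leave. For $K=P$ or $K=L$, let $\tmix(K)$ be the least $t\geq1$ with $\sup_{x\in S}\dtv(K^t(x,\cdot),\pi)\leq\frac14$.

\begin{corollary}
For every RWMH chain, $\tmix(P)\leq6\,\tmix(L)$.
\end{corollary}

\begin{proof}
Suppose that $t:=\tmix(L)<\infty$. On $S$, the kernel $L^t$ contracts total variation distances, and oscillations of functions, by a factor of at most $\frac12$. Hence $\dtv(L^{3t}(x,\cdot),\pi)\leq\frac1{16}$ for $x\in S$. Also $\norm{L^{jt}f}\leq2^{-j}\osc f$ for all $j$ and all bounded real $f\in L^2_0$. By the spectral theorem and the density of bounded functions, $(1-\gamma/2)^t\leq\frac12$. With $m=n=k=3t$, the right-hand side of \eqref{TV} is at most $\frac1{16}+\frac{\sqrt2}8<\frac14$.
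\end{proof}

\subsection{Subgeometric rates}\label{SS:sub}

When $\gamma=0$, for example when the target has heavy tails, one replaces \eqref{PI} by a weak Poincar\'e inequality; see \cite{ALPW22}. The uniform bound on $c$ in Theorem~\ref{T:match} lets us disregard the negative spectrum here too.

\begin{theorem}\label{T:sub}
Let $\pi$ have a density, and suppose that $d\geq2$ or that $\phi$ is symmetric. Let $s\geq1$ and $b\geq0$ be such that
\begin{equation}\label{WPI}
\norm f^2\leq s\,\cE(f)+b\norm f_\infty^2
\end{equation}
for all bounded real $f\in L^2_0$. Then, for all such $f$ and all $n\geq0$,
\[
\norm{P^nf}^2\leq2e^{-n/(2s)}\norm f^2+14\,b\norm f_\infty^2.
\]
\end{theorem}

\begin{proof}
Let $g\in L^2_0$ be real, bounded, and nonzero, and take $v$ from Theorem~\ref{T:match}. Then $\norm{\Re v}_\infty\leq3\norm g_\infty$ and $\norm{\Im v}_\infty\leq2\norm g_\infty$. Adding \eqref{WPI} for these two functions and using \eqref{match}, we get
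\begin{equation}\label{WPI-}
\norm g^2\leq s\ip{(I+P)g,g}+13\,b\norm g_\infty^2.
\end{equation}
Let $R_\pm:=(I\pm P)/2$, $b_+:=b$, and $b_-:=13b$. Each $R_\pm$ preserves $L^2_0$, is a contraction of $L^\infty$, and satisfies $0\leq R_\pm\leq I$ on $L^2$. For $f_n:=R_\pm^nf$, \eqref{WPI} and \eqref{WPI-} give
\[
\norm{f_n}^2-\norm{f_{n+1}}^2\geq\ip{(I-R_\pm)f_n,f_n}\geq\frac{\norm{f_n}^2-b_\pm\norm f_\infty^2}{2s}.
\]
By induction, $\norm{R_\pm^nf}^2\leq e^{-n/(2s)}\norm f^2+b_\pm\norm f_\infty^2$. Since $|\gl|\leq(1+|\gl|)/2$ on $[-1,1]$, the spectral theorem gives $\norm{P^nf}^2\leq\norm{R_+^nf}^2+\norm{R_-^nf}^2$, and the result follows.
\end{proof}

\section{Integer-grid Metropolis--Hastings}\label{S:I}

Theorem~\ref{T:main}(b) applies as it stands to every Metropolis chain on $\bbZ^d$ with symmetric steps. Examples are walks on the lattice points of a polytope, and walks on contingency tables that add a symmetrically distributed random move and reject infeasible tables. In the case most prone to periodicity we can say more.

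{\bf In this section we assume that $\pi$ is supported on exactly $n\geq2$ points of $\bbZ^d$, and that $\phi$ is reversible and concentrated on vectors of $\bbZ^d$ with odd coordinate sum.} Nearest-neighbor steps are the basic example. Let $1=\gl_1\geq\gl_2\geq\dots\geq\gl_n$ be the eigenvalues of $P$ on $L^2$.

\begin{theorem}\label{T:I}
For $2\leq j\leq n$ we have
\begin{equation}\label{pair}
\gl_j+\gl_{n+2-j}\geq0.
\end{equation}
Consequently, if $f_2,\dots,f_n$ is any real orthonormal basis of $L^2_0$, then
\begin{equation}\label{trace}
\sum_{j=2}^n\Corr(f_j(X_0),f_j(X_t))\geq0\qquad\text{for every lag }t\geq0.
\end{equation}
\end{theorem}

Example~\ref{E:path}(a) gives equality in \eqref{pair} for all $j$, and in \eqref{trace} for all odd~$t$.

\begin{proof}
If both terms in \eqref{pair} are nonnegative, there is nothing to prove. By symmetry we may thus suppose that $\gl_j<0$. Fix $a\in(0,-\gl_j)$.

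Let $\sigma(x):=(-1)^{x_1+\dots+x_d}$. Every step changes the sign of $\sigma$. Hence $\cF(\sigma g)=\cE(g)$, and by \eqref{DF} we have $\cD(\sigma g)=\ip{(I+P)g,g}$. Let $U$ consist of the functions $\sigma g$ with $g$ in the span of orthonormal eigenfunctions for $\gl_j,\dots,\gl_n$. Then $\dim U=n+1-j$, and
\[
\cD(u)<(1-a)\norm u^2\qquad\text{for all nonzero }u\in U.
\]
Lemma~\ref{L:rev}(b) now shows that $a<\rho$. Take $q$ from Lemma~\ref{L:rev}(a); it is a nonzero element of $L^2$, since the support of $\pi$ is finite. By \eqref{real},
\[
\cE(u+cq)\leq(1-a)\norm{u+cq}^2\qquad\text{for }u\in U,\ c\in\bbC,
\]
with strict inequality if $u\neq0$. The strict inequality shows that $q\notin U$. So $U+\bbC q$ has dimension $n+2-j$, and the min--max principle gives $\gl_{n+2-j}\geq a$. Letting $a\uparrow-\gl_j$ proves \eqref{pair}.

The sum in \eqref{trace} equals $\sum_{j\geq2}\gl_j^t$. It is nonnegative for even $t$, and for odd $t$ we have $\gl_j^t+\gl_{n+2-j}^t\geq0$ by \eqref{pair}.
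\end{proof}

\begin{remark}
Corollary~\ref{C:lags} concerns the extreme autocorrelations at each lag, and \eqref{trace} concerns their sum. Neither determines the sign for one prescribed function, which for linear functions at odd lags is the subject of \cite[Remark~6.4]{FJ}.
\end{remark}

\appendix

\section{A plane-wave inequality for accept--reject kernels}\label{A:wave}

In this appendix the state space is any measurable space and $Q$ is any Markov kernel. We let $(X,Y)$ have the distribution $\pi(\mathrm dx)Q(x,\mathrm dy)$. We keep the assumption that $M$ in \eqref{M} is symmetric, together with the notation of Section~\ref{SS:forms}.

\begin{theorem}\label{T:wave}
Let $q$ be a measurable function, defined on the whole state space, such that $q\in L^2$, $Q|q|^2=|q|^2$, and $Qq=wq$ for some $w\in\bbC$. Then, for every $u\in L^2$,
\begin{equation}\label{waveineq}
\cE(u+q)\leq\cD(u)+\Re\bigl[(1-\bar w)\ip{2u+q,q}\bigr].
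\end{equation}
The difference between the two sides is
\begin{equation}\label{rem}
\tfrac12\E\bigl[(1-\ga(X,Y))\,|2u(X)+q(X)-q(Y)|^2\bigr].
\end{equation}
\end{theorem}

\begin{proof}
Put $v:=u+q$ and $p:=u+v=2u+q$. Then
\[
p(x)-q(y)=[v(x)-v(y)]+[u(x)+u(y)].
\]
The first bracket is antisymmetric in $(x,y)$ and the second is symmetric. They are therefore orthogonal in $L^2(M)$, and
\begin{equation}\label{accepted}
\tfrac12\E\bigl[\ga(X,Y)\,|p(X)-q(Y)|^2\bigr]=\cE(v)+\cF(u).
\end{equation}
Without the factor $\ga$, we can compute the expectation from the hypotheses on $q$ and the parallelogram law:
\begin{align}
\tfrac12\E|p(X)-q(Y)|^2
&=\tfrac12\norm p^2+\tfrac12\norm q^2-\Re\bigl[\bar w\ip{p,q}\bigr]\notag\\
&=\norm u^2+\norm v^2-\Re\bigl[\bar w\ip{p,q}\bigr]\notag\\
&=2\norm u^2+\Re\bigl[(1-\bar w)\ip{p,q}\bigr].\label{all}
\end{align}
In the last step we used $\Re\ip{p,q}=\norm v^2-\norm u^2$. Subtract \eqref{accepted} from \eqref{all} and use \eqref{DF}.
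\end{proof}

\begin{corollary}\label{C:real}
In Theorem~\ref{T:wave}, suppose that $w=1-s$ is real. Then, for all $u\in L^2$ and $c\in\bbC$,
\begin{equation}\label{real}
\cE(u+cq)-s\norm{u+cq}^2\leq\cD(u)-s\norm u^2.
\end{equation}
If, moreover, $\norm q>0$ and $s>\eps$, then $\gamma\leq s$.
\end{corollary}

\begin{proof}
Apply \eqref{waveineq} to $cq$. Its last term becomes $s(\norm{u+cq}^2-\norm u^2)$, which gives \eqref{real}.

If $\pi(q)=0$, then \eqref{real} with $u=0$ and $c=1$ gives $\gamma\leq s$. Otherwise choose $u$ with $\cD(u)<s\norm u^2$, and let $v:=u-\pi(u)q/\pi(q)$. Then $\pi(v)=0$, and $\cE(v)<s\norm v^2$ by \eqref{real}. Hence $v\neq0$, and $\gamma<s$ by \eqref{PI}.
\end{proof}

\section{Choosing the frequency}\label{A:freq}

The first lemma is a planar statement of Borsuk--Ulam type. It is the only place where the hypothesis $d\geq2$ is used.

\begin{lemma}\label{L:zero}
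Let $d\geq2$, and let $h:\bbR^d\to\bbC$ be continuous with $h(-\go)=\overline{h(\go)}$ for all $\go$. If $h(0)<0$ and $\Re h>0$ outside some ball centered at the origin, then $h$ has a zero.
\end{lemma}

\begin{proof}
Suppose not. Since $\bbR^d$ is simply connected, $h$ has a continuous argument $\vartheta$. We measure it in full turns and normalize it by $\vartheta(0)=\frac12$. The function $\vartheta(\go)+\vartheta(-\go)$ is continuous and integer-valued, so it is identically $1$.

The exterior of the ball is connected because $d\geq2$, and $\Re h>0$ there. So there is a single integer $\ell$ with $|\vartheta-\ell|<\frac14$ throughout the exterior. For $\go$ in the exterior we get $|1-2\ell|=|\vartheta(\go)+\vartheta(-\go)-2\ell|<\frac12$, which is impossible.
\end{proof}

\begin{lemma}\label{L:range}
Let $\nu$ be a finite measure on $\bbR^d$ with $\nu(\{0\})=0$, and let $\widehat\nu(\go):=\int e_\go\dd\nu$. Then $\Re\widehat\nu$ takes every value in $(0,\nu(\bbR^d)]$.
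\end{lemma}

\begin{proof}
If $G$ is a standard normal vector in $\bbR^d$, then
\[
\E\Re\widehat\nu(RG)=\int e^{-R^2|z|^2/2}\,\nu(\mathrm dz)\to0\qquad\text{as }R\to\infty.
\]
Thus $\inf\Re\widehat\nu\leq0$. Since $\widehat\nu$ is continuous and $\widehat\nu(0)=\nu(\bbR^d)$, the intermediate value theorem completes the proof.
\end{proof}

\end{document}
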